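\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,epigraph,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{recall}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
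\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spec}{Spec}

\title[Morava K-theory of loop spaces of Lie groups]{Morava K-theory of double and triple loop spaces of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\epigraph{They have been thoroughly studied but there are still some open questions concerning them.}{D. C. Ravenel, on loop spaces of spheres \cite{Rav2}}

\begin{abstract}
Let $G$ be a simply connected compact Lie group of rank $r$, and let $K(h)$ denote Morava K-theory of height $h$ at a prime $p$. The algebra $K(h)_*(\Omega^2G)$ was studied by Yamaguchi for $G=\SU(2)$ and by Ravenel for $G=\SU(n)$. In this article, we prove a structure theorem for it which holds for all $G$, $p$, and $h$, including the torsion primes of $G$. It has exactly $(h+1)r$ odd generators, which are exterior when $p$ is odd, over an even Hopf algebra killed by a power of Frobenius. We identify this even part with the first cohomology of a complex built from the complex bordism of $\Omega G$. For odd $p$, we deduce that $K(h)_*(\Omega^3G)$ is, modulo nilpotents, a tensor product of polynomial and Laurent polynomial algebras on $(h+1)r$ generators in total. The same results hold for simply connected finite H-spaces.
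\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Double loop spaces of spheres and unitary groups}

Let $G$ be a simply connected compact Lie group of rank $r\geq 1$. The spaces $\Omega^2G$ and $\Omega^3G$ are the homotopy types of the spaces of $G$-connections on $S^3$ and $S^4$ modulo based gauge transformations (see \cite{AJ}). The single loop space is very well behaved:

\begin{theorem}[Bott, \cite{Bot1, Bot2}]\label{thm: bott}
The ring $H_*(\Omega G;\Z)$ is commutative, finitely generated, torsion-free, and concentrated in even degrees.
\end{theorem}

The Atiyah-Hirzebruch spectral sequence of $\Omega G$ therefore degenerates for every complex-oriented homology theory. This fails after looping once more. Fix a prime $p$ and an integer $h\geq 1$, and let $K(h)$ denote Morava K-theory, so that $K(h)_*=\FF_p[v_h^{\pm1}]$. Already for $G=S^3$, the answer depends on $h$:

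\begin{theorem}[Yamaguchi, \cite{Yam2}]\label{thm: yamaguchi}
For $m\geq 1$, there is an additive isomorphism
$$K(h)_*(\Omega^2S^{2m+1})\cong \Lambda(x_0,\dots,x_h)\otimes K(h)_*[y_1,y_2,\dots]/(y_1^{p^h},y_2^{p^h},\dots),$$
where $|x_j|=2mp^j-1$ and $|y_j|=2mp^j-2$.
\end{theorem}

This calculation has been extended in two directions. Tamaki \cite{Tam} treated three- and four-fold loop spaces of spheres; see \cite{Rav2, BHK} for higher loop spaces of spheres. In \cite{Rav1}, Ravenel replaced $S^3$ by $\SU(n)$.

We are concerned with the problem of describing $K(h)_*(\Omega^2G)$ for arbitrary $G$. If $p$ is large, then $G$ is $p$-locally a product of odd spheres, and Theorem \ref{thm: yamaguchi} gives the answer. The difficulty lies at small primes, and above all at the primes where $H_*(G;\Z)$ has torsion. These occur for $\mathrm{Spin}(n)$ with $n\geq 7$ and for every exceptional group. At such a prime, $G$ is not an iterated fibration of odd spheres. Even the ordinary homology of $\Omega^2G$ has been computed one family at a time; see, for instance, \cite{Yam1, Cho}.

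\subsection{A statement for all compact Lie groups}

The main result of this article is the following.

\begin{theorem}[Theorem \ref{thm: double}]\label{thm: intro double}
Let $p$ be any prime, and choose $c$ such that the algebra $H_*(\Omega G;\Z_{(p)})$ is generated in degrees $\leq 2c$. Then $K(h)_*(\Omega^2G)$ contains a subalgebra $T$ concentrated in even degrees, and odd classes $z_1,\dots,z_{(h+1)r}$, with the following properties.
\begin{enumerate}
\item The products $z_{i_1}\cdots z_{i_k}$ with $i_1<\dots<i_k$ and $k\geq0$ form a basis of $K(h)_*(\Omega^2G)$ as a left $T$-module. If $p$ is odd, there is an isomorphism of algebras
$$K(h)_*(\Omega^2G)\cong T\otimes\Lambda(z_1,\dots,z_{(h+1)r}).$$
\item The suspensions of the $z_i$ form a basis for the image of the homology suspension $\widetilde{K(h)}_*(\Omega^2G)\to K(h)_{*+1}(\Omega G)$.
\item The algebra $T$ is a bicommutative Hopf algebra, and $t^{p^{hc}}=0$ for every $t$ in its augmentation ideal. It has a filtration whose associated graded algebra is an infinite tensor product of algebras $K(h)_*[y]/(y^{p^n})$ with $1\leq n\leq hc$.
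\item The Hopf algebra $T$ is the first cohomology of the complex of Construction \ref{cstr: complex}. This complex depends only on the coalgebra $\MU_*(\Omega G)$ with its embedding into $\MU_*\otimes H_*(\Omega G;\QQ)$.
\end{enumerate}
\end{theorem}

Thus the number of odd generators is insensitive to the prime and to the torsion in $G$. For $E_8$, it is $8(h+1)$ at every prime, including $2$, $3$, and $5$. The same number controls the triple loop space. Let $s$ be the number of simple factors of $G$, so that $\pi_0(\Omega^3G)\cong\Z^s$.

\begin{theorem}[Theorem \ref{thm: triple}]\label{thm: intro triple}
If $p$ is odd, the quotient of $K(h)_*(\Omega^3G)$ by its nilradical is isomorphic to
$$K(h)_*[\Z^s][u_1,\dots,u_{(h+1)r-s}],$$
where the $u_i$ are polynomial generators of even degree.
\end{theorem}

Here is the idea of the proof. By Theorem \ref{thm: bott}, $\spec\MU_*(\Omega G)$ is a flat commutative group scheme of relative dimension $r$. (Its analogue in ordinary homology is described in \cite{YZ} using the Langlands dual group.) It need not be smooth. It is, however, the kernel of a surjection between two iterated extensions of the additive group. These two group schemes need not come from spaces, but they carry enough structure for an algebraic model of looping to be applied to them. The model takes extensions to six-term exact sequences, and its value on the additive group can be read off from Theorem \ref{thm: yamaguchi}.

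\begin{remark}
The proofs use no property of $G$ other than Theorem \ref{thm: bott}. They therefore apply to every simply connected finite H-space $X$. Indeed, $H_*(\Omega X;\Z)$ is torsion-free and even by the loop theorem of Lin and Kane (see \cite{Kan}). The commutative Hopf algebra $H_*(\Omega X;\FF_p)$ has finite depth by \cite{FHLT}, and is therefore finitely generated by \cite{FHT}.
\end{remark}

\begin{remark}
Several of our tools have a long history. Resolutions by spaces in the $\Omega$-spectrum of $\MU$ are due to Bendersky, Curtis, and Miller \cite{BCM}. The long exact sequence for derived functors of primitives is due to Bousfield \cite{Bou}, and was used with such resolutions in \cite{BCR}. Exact sequences of Hopf algebras in Morava K-theory are a main tool of \cite{HRW, RWY}. The fibration of Section \ref{sec: comparison} plays the role that $\SU(n)\to\SU\to\SU/\SU(n)$ plays for the unitary groups. For spheres and for $\SU(n)$, our theorems overlap with the more explicit results of \cite{Yam2, Tam, Rav1}. We know of no earlier result that covers all $G$, or the torsion primes at all heights.
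\end{remark}

\subsection{What remains?}

Theorem \ref{thm: intro double} reduces the even part $T$ to algebra, but it does not give a closed formula for the individual exponents $n$ in (3), and we do not claim that the bound $hc$ is sharp. When $p=2$, we do not determine the squares and commutators of the $z_i$, and we do not prove Theorem \ref{thm: intro triple}. The spectral sequence of Section \ref{sec: comparison} also exists for $\MU$ itself, but our proof of degeneration needs a field of coefficients.

\subsection{Outline}

Section \ref{sec: hopf} collects facts about Hopf algebras and Wilson spaces. In Section \ref{sec: resolutions}, we attach two Hopf algebras $N(C)$ and $T(C)$ to an unstable coalgebra $C$, and construct the six-term sequence. Section \ref{sec: comparison} shows that they compute the Morava K-theory of the loop space of an even H-space. We review the case of spheres in Section \ref{sec: spheres}. The two main theorems are proved in Sections \ref{sec: double} and \ref{sec: triple}.

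\subsection{Notation and terminology}

From now on, spaces are pointed, and spaces and spectra are localized at $p$. We write $L=\MU_*$, and $\m\subseteq L$ for the homogeneous maximal ideal, so that $L/\m=\FF_p$. We write $K=K(h)$. In Sections \ref{sec: hopf}--\ref{sec: comparison}, we also allow $h=\infty$, meaning $K=H\FF_p$. For finite $h$, we freely set $v_h=1$, which identifies graded $K_*$-modules with cyclically graded $\FF_p$-vector spaces. Dimensions are meant in this sense.

An \emph{even module} is a free graded $L$-module whose basis lies in even nonnegative degrees and is finite in each degree. A space $X$ is \emph{even} if it is simply connected and $H_*(X;\Z_{(p)})$ is free, of finite type, and concentrated in even degrees. Then $\MU_*X$ is an even module, and
$$\MU_*X/\m=H_*(X;\FF_p),\quad K_*\otimes_L\MU_*X=K_*X,\quad \MU_*X\otimes\QQ=L\otimes H_*(X;\QQ).$$
These identifications respect products. In particular, the noncommutativity of $K$ at $p=2$ is invisible on even spaces.

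We write $\ol{H}$, $QH$, and $PH$ for the augmentation ideal, indecomposables, and primitives, and $H\mmod H'$ for the quotient of $H$ by the ideal generated by the image of $\ol{H'}$. The identity component of $\Omega^nX$ is $\Omega^n_0X$. The homology suspension $\sigma:\widetilde K_*\Omega X\to K_{*+1}X$ vanishes on decomposables.

\section{Hopf algebras and Wilson spaces}\label{sec: hopf}

In this section, we record some algebra which lets us check exactness in Morava K-theory by a calculation in mod $p$ homology.

\begin{recall}\label{rec: hopf}
Evenly graded bicommutative Hopf algebras over $K_*$ form an abelian category with exact filtered colimits, and each is faithfully flat over its Hopf subalgebras \cite{DG, Tak}. Direct sums are tensor products. A complex $H'\to H\to H''$ is exact at $H$ if and only if $H\mmod H'\to H''$ is injective.

Let $\dim H$ be the supremum of the Krull dimensions of the finitely generated Hopf subalgebras of $H$. It is additive in short exact sequences. For a polynomial algebra, it is the number of generators.

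Say that $H$ is \emph{killed by $\Fr^n$} if $t^{p^n}=0$ for all $t\in\ol{H}$. This implies that $\dim H=0$. If $H'\to H\to H''$ is exact, $H'$ is killed by $\Fr^a$, and $H''$ is killed by $\Fr^b$, then $H$ is killed by $\Fr^{a+b}$. Indeed, for $t\in\ol H$, the element $t^{p^b}$ lies in the ideal generated by $\ol{H'}$.

We will also use Borel's theorem \cite{MM}: a connected commutative bialgebra of finite type over $\FF_p$, not necessarily coassociative, is a tensor product of monogenic algebras.
\end{recall}

\begin{definition}
A \emph{polynomial Hopf algebra} is a bicommutative Hopf algebra $H$ over $L$ which is a polynomial algebra on generators of positive even degree, finitely many in each degree. We write $qH=Q(H/\m)$ and $KH=K_*\otimes_LH$.
\end{definition}

\begin{lemma}\label{lem: exact}
\leavevmode
\begin{enumerate}
\item Let $M'\xrightarrow{f}M\xrightarrow{g}M''$ be a complex of even modules which is exact at $M$ modulo $\m$. Then $\ker(f)$ is a summand of $M'$, and it reduces to the kernel of $f$ modulo $\m$.
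\item Let $H'\xrightarrow{f}H\xrightarrow{g}H''$ be a complex of polynomial Hopf algebras. If $qH'\to qH\to qH''$ is exact, then so is $KH'\to KH\to KH''$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose homogeneous $a_i\in M'$ such that the $f(a_i)$ reduce to a basis of the image of $f$ modulo $\m$, and complete them to a basis of $M$ by elements $b_j$. By exactness and Nakayama's lemma, the $g(b_j)$ are part of a basis of $M''$. So $\ker(g)$, and hence also the image of $f$, is the span of the $f(a_i)$. It follows that $M'=\langle a_i\rangle\oplus\ker(f)$, with $f$ split injective on the first summand.

For (2), choose in the same way $a_i\in\ol{H'}$ and $b_j\in\ol H$ such that $H=L[f(a_i),b_j]$ and the $g(b_j)$ are part of a set of polynomial generators of $H''$. The kernel of the ring map $KH\to KH''$ is then generated by the $f(a_i)$. So $KH\mmod KH'\to KH''$ is injective.
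\end{proof}

\begin{lemma}\label{lem: sub}
If $H$ is a polynomial Hopf algebra, then every Hopf subalgebra $N\subseteq KH$ is a polynomial algebra.
\end{lemma}

\begin{proof}
Filter $KH$ by the $K_*$-spans of the elements of $H$ of degree $\leq n$. The associated graded Hopf algebra is $K_*\otimes H/\m$. For the induced filtration, $\mathrm{gr}\,N$ is a Hopf subalgebra of it. It has no nilpotents, so it is polynomial by Borel's theorem. Lifts of its generators are polynomial generators of $N$.
\end{proof}

\begin{recall}\label{rec: wilson}
Let $\ul{\MU}_n=\Omega^\infty\Sigma^n\MU$. A \emph{Wilson space} will mean a product $W=\prod_i\ul{\MU}_{2k_i}$ with $k_i\geq1$, where each value of $k_i$ occurs finitely often. The following facts are due to Wilson and Ravenel-Wilson \cite{Wil, RW}.

The space $W$ is even, and $H^*(W;\Z_{(p)})$ is a polynomial algebra. The space $\Omega_0^2W$ is even, and $\MU_*\Omega^2_0W$ is a polynomial Hopf algebra. The homology of $\Omega W$ and of $\Omega^3W$ is exterior on odd suspension classes. The double suspension
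$$\sigma^2:QH_*(\Omega^2W;\FF_p)\to PH_{*+2}(W;\FF_p)$$
is an isomorphism. Filtering by skeleta shows that $\sigma^2:QK_*\Omega^2W\to PK_{*+2}W$ is an isomorphism, too.

Note that $K_*\Omega^2W=K_*[\pi_2W]\otimes K_*\Omega_0^2W$. The first factor contributes $\pi_2W\otimes K_*$ to the indecomposables.
\end{recall}

\section{Resolutions}\label{sec: resolutions}

We need to apply the resolutions of \cite{BCM} to coalgebras which do not come from spaces. Since all our modules are torsion-free, an unstable structure can be expressed as an integrality condition.

\begin{definition}\label{def: unstable}
An \emph{even coalgebra} consists of a connected cocommutative graded $\QQ$-coalgebra $C_\QQ$ and an $L$-subcoalgebra $C=L\oplus\ol C$ of $L\otimes C_\QQ$, such that $\ol C$ is an even module and $\ol C\otimes\QQ=L\otimes\ol{C}_\QQ$. A morphism is a map $f:C_\QQ\to C'_\QQ$ of graded coalgebras such that $1\otimes f$ carries $C$ into $C'$. Every even space $X$ defines an even coalgebra $\MU_*X$.

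Let $\iota:\widetilde{\MU}_*(\ul{\MU}_{2k})\to\Sigma^{2k}L$ be evaluation of the tautological class, where $k\geq1$. Rationally, $\iota$ restricts to a map $\widetilde H_*(\ul{\MU}_{2k};\QQ)\to\Sigma^{2k}L\otimes\QQ$ which is an isomorphism on primitives. This exhibits $H_*(\ul{\MU}_{2k};\QQ)$ as a cofree connected cocommutative coalgebra. So for each graded $L$-linear map $\varphi:\ol C\to\Sigma^{2k}L$, there is a unique coalgebra map
$$\hat\varphi:C_\QQ\to H_*(\ul{\MU}_{2k};\QQ)\quad\text{with}\quad\iota\circ(1\otimes\hat\varphi)=\varphi.$$
We say that $C$ is \emph{unstable} if every $\hat\varphi$ is a morphism $C\to\MU_*(\ul{\MU}_{2k})$.
\end{definition}

\begin{lemma}\label{lem: unstable}
\leavevmode
\begin{enumerate}
\item If $X$ is an even space, then $\MU_*X$ is unstable.
\item Let $C$ be unstable. If $C'\to C$ is a morphism which is a split injection of $L$-modules, then $C'$ is unstable. If $C\to C''$ is a surjective morphism, then $C''$ is unstable.
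\item If $C$ is unstable and $W$ is a Wilson space, then morphisms $C\to\MU_*W$ are in bijection with $\Hom_L(\ol C,\pi_*W)$. For $C=\MU_*X$, they are in bijection with homotopy classes of maps $X\to W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is even, then $\widetilde{\MU}{}^{2k}X=\Hom_L(\widetilde{\MU}_*X,\Sigma^{2k}L)$. So $\varphi$ is represented by a unique homotopy class $X\to\ul{\MU}_{2k}$, and this class induces $\hat\varphi$. This proves (1). For (2), extend $\varphi$ from $C'$ to $C$, or pull it back from $C''$ to $C$, and use the uniqueness of $\hat\varphi$. Statement (3) now holds for $W=\ul{\MU}_{2k}$. It extends to products because the tensor product is the categorical product of cocommutative coalgebras.
\end{proof}

\begin{construction}\label{cstr: complex}
Every even module in positive degrees is $\pi_*W$ for some Wilson space $W$. By Lemma \ref{lem: unstable}(3), the functor $C\mapsto\ol C$ from unstable coalgebras to such modules therefore has a right adjoint $\pi_*W\mapsto\MU_*W$. The resulting monad gives a functorial coaugmented cosimplicial object
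$$C\to\MU_*W^\bullet(C),$$
which has an extra codegeneracy on underlying modules. By the same lemma, $W^\bullet(C)$ is a cosimplicial object in the homotopy category of Wilson spaces. Its structure maps need not be H-maps, but they become H-maps after looping. Therefore
$$\cH^n(C)=\MU_*\Omega^2_0W^n(C)$$
is a cosimplicial polynomial Hopf algebra. We regard it as a cochain complex using the alternating sum, under convolution, of the cofaces. Define
$$N(C)=H^0(K\cH^\bullet(C)),\qquad T(C)=H^1(K\cH^\bullet(C)),$$
with cohomology taken in the abelian category of Recollection \ref{rec: hopf}.
\end{construction}

Let $C^\vee$ denote the graded dual algebra of $C/\m$, and write $D_n(C^\vee)=D_n(C^\vee/\FF_p;\FF_p)$ for its Andr\'e-Quillen homology \cite{Qui}.

\begin{lemma}\label{lem: aq}
In internal degree $j>0$, the complex $q\cH^\bullet(C)$ is naturally dual to the degree $j+2$ part of the cotangent complex $\mathbf{L}_{C^\vee/\FF_p}\otimes_{C^\vee}\FF_p$. If $C^\vee$ is a tensor product of monogenic algebras, then $K\cH^\bullet(C)$ is exact in cohomological degrees $\geq2$.
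\end{lemma}

\begin{proof}
The simplicial algebra $H^*(W^\bullet(C);\FF_p)$ is levelwise polynomial, and it resolves $C^\vee$ because of the extra codegeneracy. Its indecomposables therefore compute the stated cotangent complex. They are dual to $PH_*(W^\bullet(C);\FF_p)$, so the first claim follows from Recollection \ref{rec: wilson}. A tensor product of monogenic algebras has $D_n=0$ for $n\geq2$, so the second claim follows from Lemma \ref{lem: exact}(2).
\end{proof}

\begin{definition}
An \emph{unstable Hopf algebra} is an unstable coalgebra $B$ with a bicommutative Hopf algebra structure on $B_\QQ$ for which $B\subseteq L\otimes B_\QQ$ is a subalgebra. An \emph{extension} $B'\to B\to B''$ is a pair of multiplicative morphisms with trivial composite which reduces modulo $\m$ to a short exact sequence of Hopf algebras.
\end{definition}

\begin{prop}\label{prop: six}
An extension $B'\to B\to B''$ gives an exact sequence of Hopf algebras
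$$K_*\to N(B')\to N(B)\to N(B'')\to T(B')\to T(B)\to T(B'')\to K_*.$$
\end{prop}

\begin{proof}
The composite $B'\to B''$ factors through $L$, and $W^\bullet(L)$ is a point. So $\cH^\bullet(B')\to\cH^\bullet(B)\to\cH^\bullet(B'')$ is a double complex. Let $\mathcal{T}^\bullet$ be its total complex.

By \cite{MM}, $B^\vee$ is free over $B''^\vee$, with quotient $B'^\vee$. Thus $B'^\vee$ is the derived pushout of $\FF_p\leftarrow B''^\vee\to B^\vee$. The cotangent complex at the augmentation preserves derived pushouts, so $q\mathcal{T}^\bullet$ is exact by Lemma \ref{lem: aq}. By Lemma \ref{lem: exact}(2), $K\mathcal{T}^\bullet$ is exact. This gives a long exact sequence in cohomology. It has only six nontrivial terms, by Borel's theorem and Lemma \ref{lem: aq}.
\end{proof}

\section{Comparison to loop spaces}\label{sec: comparison}

Our goal in this section is to give $N$ and $T$ a topological meaning.

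\begin{setup}\label{setup: comparison}
Let $A$ be an even H-space, let $\pi=\pi_2A$, and let $s$ be the rank of $\pi$. Write $W^\bullet$, $\cH^\bullet$, $N$, and $T$ for the objects attached to $\MU_*A$. The coaugmentation is induced by a map $\eta:A\to W^0$. This map is split injective on $\MU$-homology, and is an isomorphism on $\pi_2$. Let $F$ be its homotopy fiber, and set
$$U^0=\Omega^2_0W^0,\qquad U^1=\Omega F.$$
The connecting map $\Omega W^0\to F$ gives a loop map $U^0\to U^1$.
\end{setup}

\begin{theorem}\label{thm: comparison}
The image of $K_*U^1\to K_*\Omega A$ is isomorphic to $T$. There is an ordered family of $s+\dim N$ odd classes $z_i\in K_*\Omega A$ such that:
\begin{enumerate}
\item the increasing products of distinct $z_i$ form a basis of $K_*\Omega A$ as a left $T$-module;
\item the classes $\sigma z_i$ form a basis for the image of $\sigma:\widetilde K_*\Omega A\to K_{*+1}A$.
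\end{enumerate}
If $p$ is odd, then $K_*\Omega A\cong T\otimes\Lambda(z_i)$ as algebras.
\end{theorem}

The family may be countably infinite. The proof uses two lemmas. Write $S=H^*(W^0;\FF_p)$, and let $I$ be the kernel of the surjection $\eta^*:S\to H^*(A;\FF_p)$.

\begin{lemma}\label{lem: fiber}
The space $U^1$ is even, and $\MU_*U^1$ is a polynomial Hopf algebra. The suspension $QH_j(U^1;\FF_p)\to H_{j+1}(F;\FF_p)$ is injective, and its source has the same dimension as $(I/\ol SI)^{j+2}$.
\end{lemma}

\begin{proof}
By Borel's theorem, $H^*(A;\FF_p)$ is a tensor product of monogenic algebras. Choose polynomial generators of $S$ consisting of lifts of its generators together with elements of $I$. This shows that $I$ is generated by a regular sequence $\rho_1,\rho_2,\dots$ of even degrees $\geq4$.

Lift the $\rho_i$ to the kernel of $\eta^*$ with $\Z_{(p)}$-coefficients. By Nakayama's lemma, their Koszul complex resolves $H^*(A;\Z_{(p)})$. The $E_2$-page of the Eilenberg-Moore spectral sequence \cite{Smi} for $F$, with coefficients in $\Z_{(p)}$ or $\FF_p$, is therefore exterior on classes in $\Tor_1$. So the spectral sequence degenerates. Thus $H^*(F;\Z_{(p)})$ is torsion-free, and is exterior on classes of odd degrees $|\rho_i|-1\geq3$. The space $F$ is simply connected, and hence $2$-connected.

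The $E^2$-page of the cobar spectral sequence for $H_*(\Omega F;\Z_{(p)})$ is now polynomial on classes of degrees $|\rho_i|-2$. It is even, so this spectral sequence also degenerates, and $U^1$ is even. Lifts of these classes generate $H_*(U^1;\Z_{(p)})$, and they suspend to a basis of the primitives of $H_*(F;\Z_{(p)})$.

Finally, $F$ is rationally a product of odd spheres, so $H_*(U^1;\QQ)$ is commutative. The same then holds for the torsion-free rings $H_*(U^1;\Z_{(p)})$ and $\MU_*U^1$. They are therefore polynomial algebras on lifts of the above classes.
\end{proof}

\begin{lemma}\label{lem: two term}
The differential $\cH^0\to\cH^1$ factors through a map $\MU_*U^1\to\cH^1$ which is split injective on indecomposables. The Hopf algebras $N$ and $T$ are the kernel and cokernel of $K_*U^0\to K_*U^1$.
\end{lemma}

\begin{proof}
Let $d:W^0\to W^1$ be the difference of the two cofaces $d^0,d^1$, formed using the infinite loop structure on $W^1$. Then $\Omega^2d$ induces the differential $\cH^0\to\cH^1$. A nullhomotopy of $d\eta$ gives a map $g:F\to\Omega W^1$ whose composite with $\Omega W^0\to F$ is $\Omega d$. Looping gives the factorization. By Lemma \ref{lem: exact}(2), it suffices to show that
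$$L\to\MU_*U^1\to\cH^1\to\cH^2$$
is a complex which becomes exact after applying $q$.

Since $A$ is an H-space and $\eta$ is injective on homology, $\eta$ is injective on rational homotopy. So $U^0\to U^1$ is surjective on rational homotopy, and hence on rational homology. Therefore $\MU_*U^1\to\cH^2$ is rationally trivial, and hence trivial.

Next, $H^*(A;\FF_p)$ is the coequalizer of the algebra maps $(d^0)^*$ and $(d^1)^*$. An algebra map out of $S$ equalizes them exactly when it kills the image of $\widetilde H^*(W^1;\FF_p)$ under their convolution difference $d^*$. So this image generates $I$. The map of Eilenberg-Moore spectral sequences induced by $g$ is therefore surjective on $\Tor_1=I/\ol SI$. Both spectral sequences are generated by $\Tor_1$ and degenerate, so $g$ is surjective on mod $p$ cohomology. By Lemma \ref{lem: fiber} and the naturality of suspension, $q\MU_*U^1\to q\cH^1$ is injective.

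It remains to count dimensions. Write $D_n=D_n(H^*(A;\FF_p))$, and let $Z$ be the kernel of $q\cH^1\to q\cH^2$. The Jacobi-Zariski sequence and Lemma \ref{lem: aq} give exact sequences
\begin{gather*}
0\to D_1\to I/\ol SI\to QS\to D_0\to0,\\
0\to (D_0^{j+2})^*\to (QS^{j+2})^*\to Z_j\to (D_1^{j+2})^*\to0\qquad(j>0).
\end{gather*}
So $Z_j$ has the same dimension as $(I/\ol SI)^{j+2}$. Lemma \ref{lem: fiber} now shows that $q\MU_*U^1=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: comparison}]
The map $F\to A$ is a principal $\Omega W^0$-fibration. Looping its \v Cech nerve gives a simplicial loop space with terms $U^1\times(\Omega^2W^0)^n$. This is the \v Cech nerve of $U^1\to\Omega A$, so its realization is the connected space $\Omega A$. We obtain a strongly convergent spectral sequence of algebras
\begin{equation}\label{eq: bar}
E^2=\Tor^{K_*\Omega^2W^0}(K_*U^1,K_*)\Rightarrow K_*\Omega A.
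\end{equation}

Put $R=K_*U^0$, so that $K_*\Omega^2W^0=K_*[\pi]\otimes R$. The group $\pi$ acts trivially on $K_*U^1$, since $U^1$ is connected. By Lemma \ref{lem: two term}, the image of $R$ in $K_*U^1$ is $R'=R\mmod N$, and $K_*U^1\mmod R'=T$. Now $R$ is flat over $N$, and $K_*U^1$ is flat over $R'$. Moreover, $N$ is polynomial by Lemma \ref{lem: sub}. Flat base change therefore gives
$$E^2\cong T\otimes\Tor^{K_*[\pi]\otimes N}(K_*,K_*)\cong T\otimes\Lambda\big((\pi\otimes K_*)\oplus QN\big).$$
Here $T$ has filtration $0$, and the exterior generators have filtration $1$. So the spectral sequence degenerates. Choosing odd lifts $z_i$ of a basis of the exterior generators proves the first assertion and (1). If $p$ is odd, then $K_*\Omega A$ is graded commutative, so the $z_i$ are exterior.

For (2), we first check that $QN\to QR$ is injective. Let $J=\ol NR$, so that $J/\ol RJ=QN$ by flatness. The algebra $R'\subseteq K_*U^1$ is polynomial by Lemma \ref{lem: sub}. So $R\to R'$ has a section as a map of augmented algebras. This gives $J\cap\ol R^2=\ol RJ$, as needed.

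Now map \eqref{eq: bar} to the bar spectral sequence for $K_*\Omega W^0$. The $z_i$ map to the suspensions of linearly independent elements of $QK_*\Omega^2W^0$. By Recollection \ref{rec: wilson}, the classes $\eta_*\sigma z_i$ are linearly independent. The classes $\sigma z_i$ span the image of $\sigma$, because $\sigma$ kills decomposables and, as $A$ is even, all even classes.
\end{proof}

\section{Review of the case of spheres}\label{sec: spheres}

From now on, $h$ is finite. For an unstable coalgebra $C$, put
$$\delta(C)=\dim N(C)+\dim_\QQ(C_\QQ)_2.$$
When $C=\MU_*A$, this is the number of odd generators in Theorem \ref{thm: comparison}. The following statement is a translation of Yamaguchi's calculation. We recall enough of the calculation to treat all primes at once.

\begin{prop}\label{prop: sphere}
Let $B=\MU_*\Omega S^{2m+1}=L[b]$, where $m\geq1$. Then $\delta(B)=h+1$, and $T(B)$ is killed by $\Fr^h$.
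\end{prop}

\begin{recall}\label{rec: sphere}
Let $Y=\Omega^2S^{2m+1}$. By \cite{CLM}, for odd $p$ we have
$$H_*(Y;\FF_p)=\Lambda(x_0,x_1,\dots)\otimes\FF_p[y_1,y_2,\dots],$$
with $|x_j|=2mp^j-1$ and $|y_j|=2mp^j-2$. For $p=2$, the same monomials form a basis, but $x_j^2=y_{j+1}$. The generators are primitive, and $\sigma x_j$ is a unit multiple of $b^{p^j}$.

The spectrum $\Sigma^\infty_+Y$ is the free $\mathbf{E}_2$-ring on $S^{2m-1}$, so it is graded by Snaith weight. The classes $x_j$ and $y_j$ have weight $p^j$. The product preserves weights. So does the diagonal, since it is the $\mathbf{E}_2$-map determined by $x_0\mapsto x_0\otimes1+1\otimes x_0$.

The first differential in the Atiyah-Hirzebruch spectral sequence for $K_*Y$ has length $2p^h-1$, and is given by the Milnor operation $Q_h$. Up to units, it sends $x_{j+h}\mapsto v_hy_j^{p^h}$ for $j\geq1$, and it vanishes on $x_0,\dots,x_h$ and on the $y_j$ (see \cite{Yam2, Rav1}). The next page $E$ has the monomial basis of Theorem \ref{thm: yamaguchi}.

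The primitives of $E$ of weight $p^k$ are spanned by $x_k$, if $k\leq h$, and by the $y_{k-i}^{p^i}$ with $0\leq i<\min(h,k)$. So their filtrations lie in the interval
\begin{equation}\label{eq: interval}
[\,2mp^k-2p^{h-1},\ 2mp^k-1\,].
\end{equation}
A further nonzero differential would send some generator of least possible weight to a primitive of the same weight. There is no room for this in \eqref{eq: interval}, so $E=E^\infty$.
\end{recall}

\begin{proof}[Proof of Proposition \ref{prop: sphere}]
The algebra $K_*Y$ is generated by even classes and by lifts of $x_0,\dots,x_h$. The suspensions of these lifts have leading terms $b,b^p,\dots,b^{p^h}$, up to units. So the image of $\sigma$ has dimension $h+1$, and $\delta(B)=h+1$ by Theorem \ref{thm: comparison}.

We next locate $T=T(B)$ inside $K_*Y$. The image of $H_*(U^1;\FF_p)$ in $H_*(Y;\FF_p)$ is a subcoalgebra concentrated in even degrees, so it lies in $\FF_p[y_1,y_2,\dots]$. Apply Theorem \ref{thm: comparison} to $H\FF_p$. The odd generators it provides have the same degrees as the $x_j$, so comparing Poincar\'e series shows that this image is all of $\FF_p[y_1,y_2,\dots]$. Since $U^1$ is even, $\mathrm{gr}\,T\subseteq E^\infty$ contains the subalgebra $E'$ generated by the $y_j$.

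Let $D$ be the largest subcoalgebra of $K_*Y$ concentrated in even degrees. Then $T\subseteq D$. Also $\mathrm{gr}\,D\subseteq E'$, since $E'$ is the largest such subcoalgebra of $E^\infty$. Hence $T=D$ and $\mathrm{gr}\,T=E'$. The weight components of the elements of $D$ span another subcoalgebra in even degrees, so $T$ is graded by weight.

Choose $t_j\in T$ of weight $p^j$ representing $y_j$. These elements generate $T$, and we show by induction that $t_j^{p^h}=0$. The reduced coproduct of $t_j$ involves only the $t_i$ with $i<j$. So $t_j^{p^h}$ is primitive by the inductive hypothesis. It has weight $p^{j+h}$, and filtration at most $2mp^{j+h}-2p^h$. If it were nonzero, its leading term would be a primitive of $E^\infty$ lying below the interval \eqref{eq: interval}. This is impossible.
\end{proof}

\section{The double loop space}\label{sec: double}

\begin{setup}\label{setup: X}
Let $X$ be a simply connected space such that $H_*(\Omega X;\Z_{(p)})$ is torsion-free, concentrated in even degrees, commutative, and finitely generated as an algebra. Choose $c$ such that it is generated in degrees $\leq2c$. Let $r=\dim_\QQ\pi_*(X)\otimes\QQ$, assume that $r\geq1$, and let $s$ be the rank of $\pi_3X$. Then $A=\Omega X$ is an even H-space, and $\MU_*A$ is an unstable Hopf algebra. By Theorem \ref{thm: bott}, we may take $X=G$.
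\end{setup}

\begin{theorem}\label{thm: double}
The conclusions of Theorem \ref{thm: intro double} hold with $G$ replaced by $X$.
\end{theorem}

We first treat polynomial algebras, and then resolve $\MU_*A$ by two of them.

\begin{lemma}\label{lem: smooth}
Let $B$ be an unstable Hopf algebra which is polynomial on $n$ generators, lying in at most $e$ distinct degrees. Then $\delta(B)=(h+1)n$, and $T(B)$ is killed by $\Fr^{he}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop: six}, for any extension $B'\to B\to B''$ we have
\begin{equation}\label{eq: additive}
\delta(B)=\delta(B')+\delta(B'')\quad\text{provided that }\dim T(B')=0.
\end{equation}

Let $b_1,\dots,b_k\in\ol B$ be the polynomial generators of lowest degree $2m$. For degree reasons, they are primitive and lie in $B_\QQ\subseteq L\otimes B_\QQ$. So each $L[b_i]$ is isomorphic to $\MU_*\Omega S^{2m+1}$ as an unstable Hopf algebra. The Hopf algebra $B'=L[b_1,\dots,b_k]$ is an iterated split extension of these. By Proposition \ref{prop: six}, $T(B')$ is generated by the images of the $T(L[b_i])$. Proposition \ref{prop: sphere} and \eqref{eq: additive} now show that $T(B')$ is killed by $\Fr^h$, and that $\delta(B')=(h+1)k$.

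The quotient $B''=B\mmod B'$ is polynomial on the remaining generators, and has rational form $B_\QQ\mmod\QQ[b_1,\dots,b_k]$. It is unstable by Lemma \ref{lem: unstable}(2). The claim follows by induction on $e$, using the extension $B'\to B\to B''$ and Recollection \ref{rec: hopf}.
\end{proof}

\begin{lemma}\label{lem: resolve}
There is an extension $B^-\to B^+\to\MU_*A$ in which $B^-$ and $B^+$ are polynomial on finitely many generators. If they have $n^-$ and $n^+$ generators, then $n^+-n^-=r$. The generators of $B^+$ lie in degrees $\leq 2c$.
\end{lemma}

\begin{proof}
Write $B=\MU_*A$, and let $V\subseteq\ol B$ be the $L$-span of the elements of degree $\leq2c$. It is a finitely generated summand which generates $B$ as an algebra. Moreover, $L\oplus V$ is a subcoalgebra, with rational form $H_{\leq2c}(A;\QQ)$. Let $B^+=\Sym_L(V)$, with the coproduct extended multiplicatively.

By the Bott-Samelson theorem, the tensor algebra on $\ol B$ is $\MU_*\Omega\Sigma A$, which is unstable. The tensor algebra on $V$ is a split subcoalgebra of it, and has $B^+$ as a quotient. So $B^+$ is unstable by Lemma \ref{lem: unstable}(2). Multiplication gives a surjection $B^+\to B$ of unstable Hopf algebras.

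Let $B^-$ be its Hopf kernel, that is, the kernel of the first map in the cobar complex
$$B^+\to B^+\otimes_L\ol B\to B^+\otimes_L\ol B\otimes_L\ol B.$$
By \cite{MM}, $B^+/\m$ is a cofree $B/\m$-comodule. So this complex is exact in the middle modulo $\m$. By Lemma \ref{lem: exact}(1), $B^-$ is a summand of $B^+$, and $B^-/\m$ is the Hopf kernel of $B^+/\m\to B/\m$. Rationally, $B^-$ is obtained by extension of scalars from the Hopf kernel of $B^+_\QQ\to B_\QQ$. It follows that $B^-$ is a Hopf subalgebra of $B^+$, and it is unstable by Lemma \ref{lem: unstable}(2).

The algebra $B^-/\m$ is a Hopf subalgebra of a finitely generated polynomial algebra. By Borel's theorem, it is polynomial on finitely many generators, and hence so is $B^-$. Finally, $B_\QQ$ is polynomial on $r$ generators, which gives $n^+-n^-=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: double}]
Apply Proposition \ref{prop: six} to the extension of Lemma \ref{lem: resolve}. It shows that $T=T(\MU_*A)$ is a quotient of $T(B^+)$. So $T$ is killed by $\Fr^{hc}$, by Lemma \ref{lem: smooth}. The same lemma gives $\dim T(B^-)=0$, so \eqref{eq: additive} yields
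$$\delta(\MU_*A)=\delta(B^+)-\delta(B^-)=(h+1)r.$$
Statements (1), (2), and (4) now follow from Theorem \ref{thm: comparison}.

Give $T$ the quotient of the skeletal filtration on $K_*U^1$. Then $\mathrm{gr}\,T$ is a connected Hopf algebra killed by $\Fr^{hc}$. By Borel's theorem, it is a tensor product of truncated polynomial algebras as in (3). It remains to show that there are infinitely many factors.

Suppose that $T$ is a finite-dimensional vector space, and use the notation $R$, $R'$ from the proof of Theorem \ref{thm: comparison}. By flatness and the Jacobi-Zariski sequence, the kernel of $QR'\to QK_*U^1$ is a quotient of $D_1(T/K_*;K_*)$, so it is finite-dimensional. The kernel of $QR\to QR'$ is $QN$, which is also finite-dimensional. By Lemma \ref{lem: two term} and Recollection \ref{rec: wilson}, the kernel of
$$d^0_*-d^1_*:PK_*W^0\to PK_*W^1$$
is then finite-dimensional. This kernel contains $PK_*A$. But $\spec K_*A$ is a commutative unipotent group scheme of finite type and positive dimension, so it has the additive group as a quotient \cite{DG}. Thus $K_*A$ has a primitive element whose $p^j$th powers are linearly independent. This is a contradiction.
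\end{proof}

\begin{example}
If $H_*(G;\Z)$ has no $p$-torsion, then $\MU_*\Omega G$ is itself polynomial on $r$ generators. Lemma \ref{lem: smooth} then shows that $T$ is killed by $\Fr^{hr}$.

The first case which needs Lemma \ref{lem: resolve} is $G_2$ at $p=2$. By \cite{Bot2},
$$H_*(\Omega G_2;\FF_2)=\FF_2[b_2,b_4,b_{10}]/(b_2^2),$$
which is not reduced. Theorem \ref{thm: double} says that $K(h)_*(\Omega^2G_2)$ is free of rank $2^{2h+2}$ over an even Hopf algebra killed by $\Fr^{5h}$.
\end{example}

\section{The triple loop space}\label{sec: triple}

In this section, $p$ is odd, and Hopf algebras are allowed to have odd classes. We keep Setup \ref{setup: X}, and use the notation of Setup \ref{setup: comparison} for $A=\Omega X$. Since $K_*\Omega^3G$ is the tensor product of $K_*\Omega_0^3G$ with the group algebra of $\pi_3G$, the following result implies Theorem \ref{thm: intro triple}.

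\begin{theorem}\label{thm: triple}
The quotient of $K_*\Omega^3_0X$ by its nilradical is a polynomial algebra on $(h+1)r-s$ even generators.
\end{theorem}

Recall that in odd characteristic, a bicommutative Hopf algebra is the tensor product of an even Hopf algebra and the exterior algebra on its odd primitives (see, e.g., \cite{HRW}). We need a version of the classical description of differentials in a bar spectral sequence; compare \cite{Kan}. Write $\Gamma(V)$ for the divided power Hopf algebra on $V$.

\begin{lemma}\label{lem: sseq}
Let $E^n$ be a homological spectral sequence of bicommutative Hopf algebras over $K_*$, with $E^2=C\otimes\Gamma(V)$. Suppose that $V$ is of even total degree and lies in filtrations $1$ and $2$. Suppose also that either $C$ lies in filtration $0$, or $C$ is exterior on odd primitives of filtration $1$. Then $E^\infty=C'\otimes\Gamma'$, where $C'$ is a quotient of $C$, and $\Gamma'\subseteq\Gamma(V)$ is a Hopf subalgebra of permanent cycles.
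\end{lemma}

\begin{proof}
Let $e=0$ in the first case and $e=1$ in the second. We show by induction that
$$E^n=C_n\otimes\Gamma_n\otimes\Gamma(V_n).$$
Here $C_n$ is a quotient of $C$ by odd primitives, $V_n$ is a summand of $V$, and $\Gamma_n\subseteq\Gamma(V)$ is a Hopf subalgebra generated in filtrations $<n+e$.

Let $\theta$ be the convolution of $d^n$ with the antipode, so that $d^n(a)=\sum\theta(a')a''$. Since $d^n$ is a derivation and a coderivation, $\theta$ factors through a map $QE^n\to PE^n$. It vanishes on $C_n$ for filtration reasons. It sends the other generators, which are even, to odd primitives, and these have filtration $e$. So $\theta$ can be nonzero only on the generators $\gamma_k(v)$ of filtration $n+e$, where $v\in V_n$ and $k$ is a power of $p$. Since $p$ is odd, $n+e$ determines both $k$ and the filtration of $v$.

The map $v\mapsto\theta(\gamma_k(v))$ is additive. Choose a basis $v_i$ for a complement of its kernel, and put $x_i=\theta(\gamma_k(v_i))$. The $x_i$ are linearly independent odd primitives. So $E^n$ is the tensor product of a factor with zero differential and the complexes
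$$\Lambda(x_i)\otimes\Gamma(v_i),\qquad d^n\gamma_j(v_i)=x_i\gamma_{j-k}(v_i).$$
The homology of such a complex is spanned by the $\gamma_j(v_i)$ with $j<k$. This completes the induction. The subalgebras $\Gamma_n\otimes\Gamma(V_n)$ of $\Gamma(V)$ stabilize in each filtration, so we may pass to $E^\infty$.
\end{proof}

\begin{lemma}\label{lem: nil}
Every element of the augmentation ideal of $K_*\Omega U^1$ is nilpotent.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: fiber}, $U^1$ is an even H-space, and $B=\MU_*U^1$ is a polynomial Hopf algebra. By Theorem \ref{thm: comparison} applied to $U^1$, it suffices to prove the claim for $T(B)$.

Let $B^{(n)}$ be the subalgebra generated in degrees $\leq2n$. It is an unstable Hopf algebra by Lemma \ref{lem: unstable}(2), and it is polynomial on finitely many generators. Since it agrees with $B$ through degree $2n$, the complex $\cH^\bullet(B^{(n)})$ agrees with $\cH^\bullet(B)$ through degree $2n-2$. So $T(B)$ is the filtered colimit of the $T(B^{(n)})$. Each of these is killed by a power of Frobenius, by Lemma \ref{lem: smooth}.
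\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: triple}]
The space $Z=\Omega^3_0X$ is the fiber of $U^0\to U^1$. Let $N'$ be the image of $K_*Z\to K_*U^0$. It is a Hopf subalgebra of $N$. By Lemma \ref{lem: sub} and Theorem \ref{thm: double}, it is polynomial on at most $\dim N=(h+1)r-s$ generators. We will show that the kernel of $K_*Z\to N'$ consists of nilpotents, and that this bound is attained.

Looping the \v Cech nerve of $F\to A$ twice gives a spectral sequence of Hopf algebras
$$E^2=\Tor^{K_*\Omega^3W^0}(K_*\Omega U^1,K_*)\Rightarrow K_*Z.$$
Write $K_*\Omega^3W^0=\Lambda(M)$, with $M$ its space of odd primitives. Decompose $M=M'\oplus M''$, where $M'$ is the kernel of $M\to K_*\Omega U^1$. Then $K_*\Omega U^1$ is free over $\Lambda(M'')$, so
$$E^2=\big(K_*\Omega U^1\mmod\Lambda(M'')\big)\otimes\Gamma(\sigma M').$$
By Lemma \ref{lem: sseq}, $E^\infty=C'\otimes\Gamma'$. Here $C'\subseteq K_*Z$ is the image of $K_*\Omega U^1$, and $\Gamma'\subseteq\Gamma(\sigma M')$.

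Lifts of a basis of $\Gamma'$ form a basis of $K_*Z$ over $C'$. Their images in $K_*U^0$ are linearly independent, because the bar spectral sequence $\Gamma(\sigma M)\Rightarrow K_*U^0$ is even and so degenerates. Also, $\ol{C'}$ maps to zero in $K_*U^0$. So the kernel of $K_*Z\to N'$ is generated by $\ol{C'}$. It consists of nilpotents by Lemma \ref{lem: nil}. Since $N'$ is reduced, this kernel is the nilradical.

For the lower bound, consider the bar spectral sequence
$$E^2=\Tor^{K_*\Omega^3X}(K_*,K_*)\Rightarrow K_*\Omega^2X.$$
Its $E^2$-page is the tensor product of an exterior algebra on odd primitives of filtration $1$, and a divided power algebra on even primitives of filtrations $1$ and $2$. Indeed, this description of $\Tor$ holds for a finitely generated Hopf algebra, because its completion at the augmentation is a tensor product of exterior, power series, and truncated polynomial algebras \cite{DG}. It then passes to filtered colimits.

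By Lemma \ref{lem: sseq}, the algebra $K_*\Omega^2X$ is generated by suspension classes and even classes. The suspension to $K_*\Omega X$ kills even classes and decomposables. So the image of
$$\sigma^2:\widetilde K_*\Omega^3X\to K_{*+2}\Omega X\subseteq K_{*+2}W^0$$
is the whole image of $\sigma:\widetilde K_*\Omega^2X\to K_{*+1}\Omega X$. This has dimension $(h+1)r$ by Theorem \ref{thm: double}. By naturality, $\sigma^2$ factors through the indecomposables of the image $K_*[\pi]\otimes N'$ of $K_*\Omega^3X$ in $K_*\Omega^2W^0$. Therefore $s+\dim N'\geq(h+1)r$, as desired.
\end{proof}

\end{document}
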